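\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ms}[1]{\mathsf{#1}}
\renewcommand{\Pr}{\textup{Pr}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\PS}{\textup{P}^{\textup{PosSLP}}}
\newcommand{\ES}{\textup{EXP}^{\textup{PosSLP}}}
\newcommand{\EES}{\textup{2EXP}^{\textup{PosSLP}}}
\newcommand{\poly}{\textup{poly}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Rej}{\mathit{Rej}}
\newcommand{\ap}[1]{\mathit{#1}}
\newcommand{\one}{\mathbf{1}}

\title{The Complexity of Model Checking Branching Processes against CTL and CTL$^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A stochastic branching process generates a random infinite tree, and a temporal
formula holds in this tree with some probability. We determine the complexity of
comparing this probability with a rational number. The answer involves PosSLP, the
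problem of testing whether an arithmetic circuit has a positive value. For CTL,
model checking is complete for exponential time with a PosSLP oracle. For CTL$^*$,
and already for LTL required on all branches, it is complete for doubly exponential
time with that oracle. Every fixed CTL$^*$ formula can be checked in polynomial time
with the oracle, and some CTL formula is complete for this class. The lower bounds
for CTL and CTL$^*$ hold even for telling probability~$0$ from probability~$1$.
Finally, we extend the exponential and doubly exponential bounds to the execution
trees of probabilistic split-join systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

Picture a service in which each scheduler (type~$S$) starts one job (type~$J$) and,
through an intermediate thread~$S'$, two more schedulers. A job may split in two,
succeed or crash. For $0<p<0.6$ this is described by the branching process
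\begin{align}
 &S\tr{1}S'J && J\tr{0.4}JJ     && \Acc\tr{1}\Acc \nonumber\\
 &S'\tr{1}SS && J\tr{p}\Acc     && \Rej\tr{1}\Rej \label{eq:example}\\
 &           && J\tr{0.6-p}\Rej \nonumber
\end{align}
Is there an infinite line of schedulers none of whose jobs sees a crash? This
property of the random tree is expressed by the CTL formula
\begin{equation}\label{eq:amp}
 \ms{EF}\,\ms{EG}\bigl(S'\vee(S\wedge\ms{EX}(\neg S'\wedge\theta))\bigr)
\end{equation}
with $\theta=\ms{AG}\neg\Rej$. A job is crash-free with probability~$q$, where $q$ is
the least solution of $q=0.4q^2+p$ and is typically irrational.
Formula~\eqref{eq:amp} holds with probability~$1$ if $q>\frac12$, and with
probability~$0$ otherwise. So even a qualitative question about a nested formula can
turn on the exact probability of a subformula.

Model checking of branching processes was initiated by Chen, Dr\"ager and
Kiefer~\cite{CDK}. For deterministic parity tree automata they solved the qualitative
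problem (is the probability~$1$?) in polynomial time, and the quantitative problem
(how does it compare with a given rational?) in PSPACE. They closed with three
problems:
\begin{itemize}
\item[(i)] the complexity of LTL, required to hold on all branches;
\item[(ii)] branching-time logics such as CTL and CTL$^*$;
\item[(iii)] split-join systems, in which threads synchronise and communicate.
\end{itemize}
The qualitative part of~(i) has since been settled~\cite{KSW}. For~(ii), the
probabilistic Rabin tree theorem~\cite{NPS} gives decidability, in doubly exponential
space for CTL and triply exponential space for CTL$^*$.

We prove matching upper and lower bounds for the rest of~(i), for CTL and CTL$^*$
in~(ii), and for the same logics over execution trees in~(iii). For branching
processes the problems are complete for the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
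\begin{tabular}{l@{\qquad}l@{\qquad}l}
specification & qualitative & quantitative\\ \hline
a fixed CTL$^*$ formula & $\PS$ & $\PS$\\
CTL & $\ES$ & $\ES$\\
LTL on all branches & PSPACE (by~\cite{KSW}) & $\EES$\\
CTL$^*$ & $\EES$ & $\EES$
\end{tabular}
\end{center}
In the first row, membership holds for every formula and hardness for
formula~\eqref{eq:amp}. In the other rows our lower bounds hold for a fixed process.
The oracle classes are polynomial, exponential and doubly exponential time on a
machine with exact unit-cost arithmetic~\cite{ABKM}.

Since PosSLP lies in the counting hierarchy~\cite{ABKM}, and hence in PSPACE, the space
bounds for CTL and CTL$^*$ drop by one exponential. The oracle also describes exactly
what stands in the way of further progress. For instance, the qualitative problem is
in~P for all fixed CTL formulae if and only if PosSLP is in~P. Approximation does not
help, because the hard CTL and CTL$^*$ instances have probability $0$ or~$1$.

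Our algorithm has three parts.
(1)~We condition the process on the truth values of one subformula after another.
The result is again a branching process, whose probabilities are obtained from least
solutions of polynomial systems.
(2)~We solve these systems to doubly exponential precision in polynomially many
arithmetic operations.
(3)~We show that this precision decides every comparison exactly, however deeply the
systems are nested.
The central step is~(2). After one round of conditioning the coefficients are
irrational and can be doubly exponentially close to criticality, and Newton's method
may then need exponentially many iterations. We precede it with an iteration that,
up to a factor of~$2$, takes the \emph{square root of the approximation ratio} in
each round.

\medskip\noindent\emph{Related work.}
The probability of a regular tree language was shown to be computable for game
automata~\cite{MM}, for weak alternating automata~\cite{NPrS}, and then for all parity
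automata by Niwi\'nski, Parys and Skrzypczak~\cite{NPS}. The space bounds quoted above
come from applying their construction to the usual alternating automata for CTL and
CTL$^*$. A related fixed-point logic is studied in~\cite{CIN}. Kiefer, Semukhin and
Widdershoven~\cite{KSW} showed that for LTL on all branches, probability~$1$ is
PSPACE-complete and probability~$0$ is 2EXPTIME-complete.

Part~(1) carries over to trees the stepwise refinement of Markov chains due to
Courcoubetis and Yannakakis~\cite{CY}. Conditioning a branching process on extinction
is classical~\cite{Harris}, and conditioning on return values appears in~\cite{KW}.
Etessami, Stewart and Yannakakis~\cite{ESY} compare the solution of a single system,
with coefficients given in binary, with a rational in $\PS$. Their iteration count
grows with the bit size of the coefficients, which we cannot afford, but our final
Newton phase follows their analysis. PosSLP-hardness of the \emph{quantitative}
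problem for a fixed property is known~\cite{EY,CDK}. Our gate gadgets are in the
spirit of~\cite{EY}, and we address tape cells in LTL as Vardi and
Stockmeyer~\cite{VS} do.

\medskip\noindent\emph{Organisation of the paper.}
Section~\ref{sec:preli} fixes definitions. Section~\ref{sec:upper} proves the upper
bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:sj} treats
split-join systems, and Section~\ref{sec:concl} lists what remains open. The appendix
contains four technical proofs.

\section{Preliminaries}\label{sec:preli}

Inequalities between vectors are componentwise, $\one$ is the all-ones vector, and the
error of a vector is measured in the maximum norm.

\begin{definition}[Branching process]
A \emph{branching process} $\Delta$ has a finite set $\Gamma$ of types, each labelled
with a set of atomic propositions, and finitely many rules $X\tr{p}Y_1\cdots Y_k$ with
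$k\ge1$ and real $p>0$. For each type~$X$, the probabilities of its rules sum to~$1$.
\end{definition}
Starting from a root of type~$X$, every node independently draws a rule, which gives
its children. We write $\Pr_X$ or $\Pr_X^\Delta$ for the resulting complete probability
measure on infinite trees, and $t_u$ for the subtree of~$t$ at node~$u$. A
\emph{branch} is an infinite path from the root. Processes given as input have
rational probabilities written in binary. We also use types, and sets of types, as
atomic propositions.

Our upper bound is for a logic in which automata describe the branches.

\begin{definition}[Formulae]
Formulae are given by
\[
 \phi::=\top\mid a\mid\neg\phi\mid\phi\wedge\phi\mid\ms{E}\B\mid[\phi]_{\bowtie r}\,,
\]
where $a$ is an atomic proposition, ${\bowtie}\in\{<,\le,=,\ge,>\}$, $r$ is rational,
and $\B$ is a nondeterministic B\"uchi automaton whose transitions are labelled with
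formulae. A tree $t$ satisfies $\ms{E}\B$ if there are a branch $u_0u_1\cdots$ and an
accepting run $q_0\tr{\psi_0}q_1\tr{\psi_1}\cdots$ with $t_{u_i}\models\psi_i$ for
all~$i$. A tree with root type~$X$ satisfies $[\phi]_{\bowtie r}$ if
$\Pr_X[\phi]\bowtie r$.
\end{definition}
Each formula defines a regular, and hence measurable, set of trees~\cite{GMMS}. The
size $\|\phi\|$ includes the automata and counts equal subformulae once. A CTL formula
of length~$n$ translates into one of size $O(n)$, since $\ms{EX}$, $\ms{EU}$ and
$\ms{EG}$ need automata of constant size. A CTL$^*$ formula of length~$n$ translates
into one of size $2^{O(n)}$~\cite{VW}. The logic also contains the logic PTTL
of~\cite{CDK}.

The \emph{quantitative problem} asks, given $\Delta,X,\phi,\bowtie,r$, whether
$\Pr_X[\phi]\bowtie r$. The \emph{qualitative problem} asks whether $\Pr_X[\phi]=1$.

A \emph{circuit} is an acyclic network of gates $1$, $-$ and~$\times$, the latter two
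binary. PosSLP asks whether a circuit has a positive value. In the classes $\PS$, $\ES$
and $\EES$ the length of the queries is limited only by the running time. Hardness
refers to polynomial-time many-one reductions.

A \emph{probabilistic polynomial system} (PPS) is a system $x=f(x)$ in $n$ variables
in which each $f_i$ is either a \emph{product} $x_jx_k$, or \emph{linear}, of the form
$a_{i0}+\sum_ja_{ij}x_j$ with nonnegative real coefficients of sum at most~$1$. We
write $\mu f$ for the least fixed point of a monotone map $f$ on $[0,1]^n$. If $f\le f'$
pointwise, then $\mu f\le\mu f'$.

\begin{definition}[Programs]
An \emph{arithmetic program} is a deterministic algorithm with discrete input and
output that also has real registers. At unit cost it can load $0$ or~$1$, add,
subtract, multiply, divide by a nonzero value, and test the sign of a register. An
\emph{extended program} can moreover obtain $\mu f$, at cost $n^2$, for a PPS~$f$ in
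$n$ variables whose coefficients are held in registers.
\end{definition}
An arithmetic program running in time~$T$ can be simulated in time $\poly(T)$ with a
PosSLP oracle, by keeping circuits for the numerator and denominator of each
register~\cite{ABKM}.

We use the following result of Chen, Dr\"ager and Kiefer. It holds for arbitrary real
probabilities.

\begin{proposition}[{\cite[Section~3]{CDK}}]\label{prop:cdk}
Let $c:\Gamma\to\mathbb{N}$. Call a tree \emph{good} if on each branch the largest
colour seen infinitely often is even. Let $N_X$ consist of the types $Y$ such that no
tree generated from~$Y$ has a path of at least one edge from the root to an $X$-node on
which all colours are at most $c(X)$. Call $X$ \emph{clean} if $c(X)$ is even or
$\Pr_X[\ms{AF}N_X]=1$. Let $G$ consist of the types from which only clean types are
reachable. Then $\Pr_X[\text{good}]=\Pr_X[\ms{AF}G]$ for all~$X$.
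\end{proposition}

Call a process \emph{binary} if each rule creates at most two children.

\begin{corollary}\label{cor:dpa}
Given a binary process with probabilities in registers and a deterministic parity word
automaton over~$\Gamma$, an extended program computes in polynomial time the
probability that the automaton accepts all branches.
\end{corollary}
\begin{proof}
Record the state of the automaton in the types, and apply Proposition~\ref{prop:cdk}.
The sets $N_X$ are found by graph search. For $\Lambda\subseteq\Gamma$, the numbers
$\Pr_X[\ms{AF}\Lambda]$ are given by the least solution of the PPS with $x_X=1$ for
$X\in\Lambda$, with $x_X=\sum_{X\tr{p}\alpha}p\,x_\alpha$ for $X\notin\Lambda$, and with
$x_{YZ}=x_Yx_Z$. \qed
\end{proof}

\section{Branching-Time Specifications}\label{sec:upper}

We first solve the quantitative problem with an extended program
(Proposition~\ref{prop:extended}). We then show that extended programs can be simulated
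by arithmetic programs with polynomial overhead (Theorem~\ref{thm:simulation}).

\subsection{The Conditioning Step}

Let $\tau$ be a measurable map from trees to a finite set. Call it \emph{compositional}
if there is a function~$h$ with $\tau(t)=h(X,\tau(t_1),\dots,\tau(t_k))$ whenever $t$
has root type~$X$ and immediate subtrees $t_1,\dots,t_k$. Put $\pi_X(v):=\Pr_X[\tau=v]$.
The process $\Delta^\tau$ has the types $(X,v)$ with $\pi_X(v)>0$, labelled like~$X$.
For each rule $X\tr{p}Y_1\cdots Y_k$ and all types $(Y_1,v_1),\dots,(Y_k,v_k)$ it has
the rule
\begin{equation}\label{eq:cond}
 (X,v)\tr{p'}(Y_1,v_1)\cdots(Y_k,v_k),\qquad
 p'=\frac{p\,\pi_{Y_1}(v_1)\cdots\pi_{Y_k}(v_k)}{\pi_X(v)},
\end{equation}
where $v=h(X,v_1,\dots,v_k)$.

\begin{lemma}\label{lem:cond}
Let $\tau$ be compositional. Draw $t$ from $\Pr_X^\Delta[\,\cdot\mid\tau=v]$ and add
$\tau(t_u)$ to the type of each node~$u$. The resulting tree has distribution
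$\Pr^{\Delta^\tau}_{(X,v)}$.
\end{lemma}
\begin{proof}
The rules of $(X,v)$ have total probability~$1$ by the law of total probability. Let
$s$ be a finite tree generated by $\Delta^\tau$ from $(X,v)$. The annotated tree has
prefix~$s$ if and only if $t$ uses the corresponding rules at the inner nodes of~$s$
and its subtrees at the leaves of~$s$ have the prescribed $\tau$-values. The values at
inner nodes are then forced by~$h$. Under $\Pr_X^\Delta$, the probability of this event
is the product of the original rule probabilities and of $\pi_Y(w)$ over all leaves
$(Y,w)$. Divided by $\pi_X(v)$, this equals the product of the
probabilities~\eqref{eq:cond} over the inner nodes of~$s$, which telescopes. \qed
\end{proof}

\begin{proposition}\label{prop:extended}
An extended program computes all numbers $\Pr_X[\phi]$ in time
$\poly(|\Delta|)\cdot2^{O(\|\phi\|\log\|\phi\|)}$.
\end{proposition}
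\begin{proof}
First make $\Delta$ binary by splitting long rules with fresh types that carry a fresh
proposition $\ap{skip}$. In every automaton, replace each label $\psi$ by
$\neg\ap{skip}\wedge\psi$ and give each state a loop labelled $\ap{skip}$. Only finitely
many fresh nodes occur in a row, so truth at the original nodes is preserved.

An innermost subformula $[\psi]_{\bowtie r}$ can be replaced by an atomic proposition
once all $\Pr_X[\psi]$ are known. So it suffices to treat formulae without this
operator.

We maintain a binary process $\Delta'$ with types~$\Gamma'$ and, for each
$X\in\Gamma$, weights $\iota_X(Y)$ for $Y\in\Gamma'$ such that
\begin{equation}\label{eq:inv}
 \Pr^\Delta_X[\psi]=\sum_{Y\in\Gamma'}\iota_X(Y)\,\Pr^{\Delta'}_Y[\psi]
 \qquad\text{for all subformulae $\psi$ of $\phi$.}
\end{equation}
Initially $\Delta'=\Delta$. Call $\psi$ \emph{decided} if we have a set
$\Gamma'_\psi$ such that $\Pr^{\Delta'}_Y[\psi]$ is~$1$ for $Y\in\Gamma'_\psi$ and~$0$
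for all other~$Y$. A tree has countably many nodes, so almost surely a decided formula
holds exactly at the nodes with type in $\Gamma'_\psi$. Atomic propositions and Boolean
combinations of decided formulae are decided.

Consider a subformula $\ms{E}\B$ whose transition labels are all decided. Let $Q$ be
the state set of~$\B$ and $q_0$ its initial state. View $\B$ as an automaton
over~$\Gamma'$ in which a transition labelled $\psi$ reads the letters of
$\Gamma'_\psi$. Let $\tau(t)\subseteq Q$ be the set of states from which it accepts
some branch of~$t$. Almost surely, $t\models\ms{E}\B$ if and only if $q_0\in\tau(t)$.
The map $\tau$ is compositional: $q\in\tau(t)$ if and only if some transition from~$q$
reads the root type and leads into $\bigcup_i\tau(t_i)$.

For $U\subseteq Q$, the event $\tau\subseteq U$ says that no branch is accepted from
$Q\setminus U$. The words not accepted from $Q\setminus U$ are recognised by a
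deterministic parity automaton with $2^{O(|Q|\log|Q|)}$ states, which can be built in
time polynomial in this bound and $|\Gamma'|$~\cite{Pit}. So Corollary~\ref{cor:dpa}
yields $\Pr_Y[\tau\subseteq U]$, and inclusion--exclusion yields
\[
 \pi_Y(U)=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\,\Pr_Y[\tau\subseteq W].
\]
Replace $\Delta'$ by $(\Delta')^\tau$, and give $(Y,U)$ the weight
$\iota_X(Y)\pi_Y(U)$. By Lemma~\ref{lem:cond}, equation~\eqref{eq:inv} is preserved,
decided formulae stay decided, and $\ms{E}\B$ is now decided by the set
$\{(Y,U)\mid q_0\in U\}$.

Once $\phi$ is decided, \eqref{eq:inv} gives $\Pr_X[\phi]$. Each step multiplies the
number of rules by at most $4^{|Q|}$, so all steps together multiply it by
$2^{O(\|\phi\|)}$. The time bound follows. \qed
\end{proof}

\subsection{The Numerical Problem}

The core of the simulation is the following proposition. Its time bound does not
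depend on the coefficients.

\begin{proposition}\label{prop:solver}
Given $m\ge1$ and a PPS $f$ in $n$ variables with coefficients in registers, an
arithmetic program computes $\mu((1-\delta)f)$, where $\delta=2^{-2^m}$, with error at
most~$\delta$ in time $\poly(n,m)$.
\end{proposition}

We work with survival probabilities. Put
\[
 u:=\one-\mu((1-\delta)f),\qquad g(v):=\one-(1-\delta)f(\one-v).
\]
The map $g$ is monotone on $[0,1]^n$. We have $g(0)\ge\delta\one$, and
$u=g(u)\in[\delta,1]^n$. If $f_i$ is linear, then $g_i$ is affine, and we put
$B_i:=0$. If $f_i=x_jx_k$, then
\[
 g_i(v)=\delta+(1-\delta)(v_j+v_k-v_jv_k),
\]
and we put $B_i(e):=(1-\delta)e_je_k$. For $y\in[0,1]^n$ the Jacobian $g'(y)$ is
nonnegative, and the tangent of $g$ at~$y$ satisfies
\begin{equation}\label{eq:tangent}
 L_y(v):=g(y)+g'(y)(v-y)=g(v)+B(v-y).
\end{equation}
Newton's method improves an upper bound $w\ge u$ by using the tangent at~$w$. We will
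use the tangent at a much smaller point $y=w/\lambda$. This tangent is guaranteed to
dominate $g$ only above~$y$, and it need not have a useful fixed point. We therefore
confine it to the box between $y$ and~$w$. The next lemma, proved by pivoting in the
style of~\cite{Cha}, solves the confined problem.

\begin{lemma}\label{lem:box}
Let $L(v)=Av+b$ with a nonnegative $n\times n$ matrix~$A$, and let $y\le w$. Call $z$
\emph{admissible} if $y\le z\le w$ and, for every~$i$, either $z_i=y_i$ or
$z_i\le L(z)_i$. There is a greatest admissible vector, and an arithmetic program finds
it in time $\poly(n)$.
\end{lemma}

\begin{lemma}[Square-root step]\label{lem:sqrt}
Let $\lambda\ge1$, $u\le w\le\one$ and $w\le\lambda^2u$. Put $y:=w/\lambda$, and let $v$
be the greatest admissible vector for $L_y$, $y$ and~$w$. Then $u\le v\le2\lambda u$.
\end{lemma}
\begin{proof}
Let $z:=\max(u,y)$. If $z_i\ne y_i$, then $z_i=g_i(u)\le g_i(z)\le L_y(z)_i$
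by~\eqref{eq:tangent}. So $z$ is admissible, and $u\le z\le v$.

Let $\gamma:=\max_iv_i/u_i$, let $i$ attain the maximum, and suppose that
$\gamma>2\lambda$. Then $y_i\le\lambda u_i<v_i$, so $\gamma u_i=v_i\le L_y(v)_i$. We
obtain a contradiction by showing $L_y(v)_i<\gamma u_i$.

If $f_i$ is linear, then
$L_y(v)_i=g_i(v)\le g_i(0)+\gamma(u_i-g_i(0))<\gamma u_i$, because $g_i(0)>0$.

Otherwise $f_i=x_jx_k$. Write $u_i=\delta+(1-\delta)s$ and
$L_y(v)_i=\delta+(1-\delta)\ell$, where
\[
 s=u_j+(1-u_j)u_k,\qquad
 \ell=v_j+(1-y_j)v_k-y_k(v_j-y_j)\le v_j+(1-y_j)v_k.
\]
As $\delta>0$, it suffices to show $\ell\le\gamma s$. If $y_j\ge u_j$, then
$\ell\le\gamma u_j+(1-u_j)\gamma u_k=\gamma s$. The case $y_k\ge u_k$ is the same,
since $s$ and $\ell$ are symmetric in $j$ and~$k$. In the remaining case,
\[
 \ell\le w_j+w_k=\lambda(y_j+y_k)\le\lambda(u_j+u_k)\le2\lambda s\le\gamma s,
\]
where we used $s\ge\max(u_j,u_k)$. \qed
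\end{proof}

\begin{lemma}[Newton step]\label{lem:newton}
Let $u\le w\le\one$ and $w-u\le\gamma u$ with $\gamma>0$. Then $L_w$ has a unique fixed
point~$w'$, and $0\le w'-u\le\frac{\gamma^2}{1+2\gamma}\,u$.
\end{lemma}
\begin{proof}
Put $e:=w-u$. Equation~\eqref{eq:tangent} with $y=u$ and $v=0$ gives
$(I-g'(u))u=g(0)+B(u)$. The vector $(g'(u)-g'(w))u$ is zero in linear rows. In a product
row it equals $(1-\delta)(e_ku_j+e_ju_k)\ge\frac2\gamma B_i(e)$. Also
$B(u)\ge\gamma^{-2}B(e)$. Hence
\begin{equation}\label{eq:newton}
 (I-g'(w))\,u\ \ge\ g(0)+\tfrac{1+2\gamma}{\gamma^2}B(e).
\end{equation}
Both $u$ and the right-hand side are strictly positive. So $g'(w)$ has spectral radius
below~$1$, and $(I-g'(w))^{-1}$ exists and is nonnegative. By~\eqref{eq:tangent} we have
$L_w(u)=u+B(e)$, so $w'-u=(I-g'(w))^{-1}B(e)$. Multiplying~\eqref{eq:newton} by this
inverse proves the claim. \qed
\end{proof}

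\begin{proof}[of Proposition~\ref{prop:solver}]
Start with $w=\one$, so that $u\le w\le4\cdot2^{2^m}u$. For $i=m,\dots,1$, apply
Lemma~\ref{lem:sqrt} with $\lambda=2\cdot2^{2^{i-1}}$ and replace $w$ by~$v$. This
improves the bound $w\le4\cdot2^{2^i}u$ to $w\le4\cdot2^{2^{i-1}}u$. At the end we have
$0\le w-u\le7u$.

Now repeatedly replace $w$ by $\min(w',\one)$, with $w'$ as in Lemma~\ref{lem:newton}.
Since $\frac{\gamma^2}{1+2\gamma}\le\min(\frac\gamma2,\gamma^2)$, four steps bring the
relative error below~$\frac12$, and $m$ more bring it below~$\delta$. Output $\one-w$.
All constants are obtained by repeated squaring, and linear systems are solved by
Gaussian elimination. \qed
\end{proof}

\subsection{Exact Comparisons}

To turn approximations into exact answers we need two bounds. Both follow from
quantifier elimination.

\begin{lemma}\label{lem:bounds}
There is a polynomial $k=k(T)$ such that, with $H:=2^{2^k}\ge4$, the following hold in
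every run of an extended program that takes time at most~$T$.
\begin{enumerate}
\item[(a)] Every nonzero register value $r$ satisfies $1/H\le|r|\le H$.
\item[(b)] For every PPS $f$ solved in the run and every $\delta\in[0,1]$, we have
 $\mu f-\mu((1-\delta)f)\le H\delta^{2^{-k}}\one$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:simulation}
Given a bound $T$ on its running time, an extended program can be simulated by an
arithmetic program in time $\poly(T)$.
\end{theorem}
\begin{proof}
Take $k$ and $H$ from Lemma~\ref{lem:bounds}, and put
$\eta_i:=2^{-2^{(k+3)(T+1-i)}}$ for $0\le i\le T$. We follow the exact run, and after
$i$ instructions we hold all register values with error at most $\eta_i$. Consider the
next instruction. Write $\varepsilon:=\eta_{i+1}$ and $\eta:=\eta_i$, so that
$\varepsilon\le H^{-8}$ and $\eta=\varepsilon^{2^{k+3}}$.

\emph{Sign tests.} By~(a), a value is zero if and only if its approximation has
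absolute value below $1/(2H)$. Otherwise the two have the same sign.

\emph{Arithmetic.} We apply the same operation to the approximations. By~(a), divisors
stay nonzero and the new error is at most $4H^3\eta\le\varepsilon$.

\emph{Solving a PPS $f$.} Let $a$ be a coefficient of a linear row, and $\tilde a$ its
approximation. Put $\hat a:=\max(0,\tilde a-\eta)$. By~(a) we have
$(1-2H\eta)a\le\hat a\le a$. So the numbers $\hat a$ define a PPS~$\hat f$. Put
$\delta:=\varepsilon^{2^{k+2}}$. Then $2H\eta=2H\delta^2\le\delta$, and hence
\[
 (1-2\delta)f\ \le\ (1-\delta)\hat f\ \le\ f\qquad\text{on }[0,1]^n.
\]
By monotonicity and~(b), the vector $\mu((1-\delta)\hat f)$ is within
$H(2\delta)^{2^{-k}}\le2H\varepsilon^4$ of $\mu f$. Proposition~\ref{prop:solver}
computes it with error~$\delta$ in time $\poly(T)$. The total error is at most
$2H\varepsilon^4+\delta\le\varepsilon$. \qed
\end{proof}

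Proposition~\ref{prop:extended} and Theorem~\ref{thm:simulation} together give the
upper bounds.

\begin{theorem}\label{thm:upper}
With a PosSLP oracle, the quantitative problem is decidable in time
$\poly(N)\cdot2^{O(\|\phi\|\log\|\phi\|)}$, where $N$ is the size of $\Delta$ and~$r$.
In particular, it is in $\PS$ for every fixed formula, in $\ES$ for CTL, and in $\EES$
for CTL$^*$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We first encode the value $v$ of a circuit as a probability $\frac12+cv$ with $c>0$.
Formula~\eqref{eq:amp} then turns this into a probability $0$ or~$1$.

The starting point is that adaptive PosSLP queries can be merged into one. Such a
reduction is due to Meiburg (see~\cite{SP}). We need a space-bounded version, which is
proved in the appendix.

\begin{lemma}\label{lem:circuit}
Let $L$ be a language in $\PS$, $\ES$ or $\EES$. There is a transducer, using
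logarithmic, polynomial or exponential work space respectively, that maps each word $x$
to a circuit $C_x$ whose value is positive if and only if $x\in L$.
\end{lemma}

\subsection{The Quantitative Problem}

We use four \emph{flags} $\pm\ms n$ and $\pm\ms d$, for numerator and denominator. A
family of numbers $(x_\kappa)$ indexed by the flags \emph{represents} the integer~$v$ if
there is a \emph{scale} $c>0$ with
\[
 x_{\pm\ms d}=\tfrac12\pm c,\qquad x_{\pm\ms n}=\tfrac12\pm cv.
\]
Let $\Acc$ and $\Rej$ be as in~\eqref{eq:example}. Given families of types $(Y^\kappa)$
and $(Z^\kappa)$, let $\langle\kappa,\kappa'\rangle$ be the distribution that gives
probability~$\frac13$ to each of the right-hand sides $Y^\kappa Z^{\kappa'}$,
$Y^{-\kappa}Z^{-\kappa'}$ and $\Acc$. The \emph{gate rules} for a family $(X^\kappa)$
with arguments $Y,Z$ are as follows, where $\sigma\in\{+,-\}$.
\[
\renewcommand{\arraystretch}{1.3}
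\begin{array}{c@{\quad}|@{\quad}l@{\qquad}l}
\text{kind} & X^{\sigma\ms n} & X^{\sigma\ms d}\\ \hline
1 & \Acc\text{ if }\sigma=+,\text{ else }\Rej & \Acc\text{ if }\sigma=+,\text{ else }\Rej\\
\times & \langle\sigma\ms n,\ms n\rangle & \langle\sigma\ms d,\ms d\rangle\\
- & \frac12\langle\sigma\ms n,\ms d\rangle+\frac12\langle-\sigma\ms d,\ms n\rangle
  & \frac34\langle\sigma\ms d,\ms d\rangle+\frac14\langle-\sigma\ms d,\ms d\rangle
\end{array}
\]

\begin{lemma}\label{lem:gate}
Suppose that children succeed independently, that $\Acc$ always succeeds and $\Rej$
never does, and that the success probabilities of $(Y^\kappa)$ and $(Z^\kappa)$
represent $v$ and~$v'$. Then the probabilities that all children of $X^\kappa$ succeed
represent $1$, $vv'$ or $v-v'$, according to the kind.
\end{lemma}
\begin{proof}
For kind~$1$ take the scale~$\frac12$. For the other kinds, write the given
probabilities as $\frac12+h_\kappa$ and $\frac12+h'_\kappa$, with scales $c$ and~$c'$.
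Under $\langle\kappa,\kappa'\rangle$ all children succeed with probability
\[
 \tfrac13\Bigl((\tfrac12+h_\kappa)(\tfrac12+h'_{\kappa'})
 +(\tfrac12-h_\kappa)(\tfrac12-h'_{\kappa'})+1\Bigr)
 =\tfrac12+\tfrac23h_\kappa h'_{\kappa'}.
\]
So kind $\times$ represents $vv'$ with scale $\frac23cc'$, and kind $-$ represents
$v-v'$ with scale $\frac13cc'$. \qed
\end{proof}

\begin{proposition}\label{prop:half}
Deciding whether $\Pr_X[\theta]>\frac12$ for binary processes is
\begin{enumerate}
\item[(a)] $\PS$-hard for $\theta=\ms{AG}\neg\Rej$;
\item[(b)] $\ES$-hard for CTL formulae $\theta$ and a fixed process;
\item[(c)] $\EES$-hard for $\theta=\ms A\psi$ with $\psi$ in LTL, and a fixed process.
\end{enumerate}
\end{proposition}

For~(a), take one family of types for each gate of $C_x$, with its gate rules. By
Lemma~\ref{lem:gate} and induction, the probabilities of $\ms{AG}\neg\Rej$ represent
the values of the gates. Start from the output gate with flag $+\ms n$.

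For (b) and~(c) the circuit is too large to write down. Instead, the process will guess
walks through it, and the formula will check the guesses.

\medskip\noindent\emph{The machine.}
Fix a complete language $L$ for the class in question, such as the bounded acceptance
problem for oracle machines. Consider one-tape machines in which each state is
\emph{ordinary} or has one of the kinds $1,-,\times$. A configuration with an ordinary
state has one successor and takes its value. A configuration of kind~$1$ halts and has
value~$1$. A configuration of kind $-$ or~$\times$ has two successors, numbered $0$
and~$1$, and its value is the difference or product of their values.

Lemma~\ref{lem:circuit} yields a fixed machine $M$ of this form whose computation paths
are all finite and whose initial configuration on~$x$ has the value of~$C_x$. It stores
the number of a gate, initially the output gate. It reruns the transducer to find the
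kind and the arguments of this gate, enters a state of that kind, and continues with
the chosen argument. Its configurations fit into words of a length $m>|x|+1$. Here $m$
is polynomial in $|x|$ in case~(b), and $m=2^n$ with $n$ polynomial in $|x|$ in
case~(c).

\medskip\noindent\emph{The encoding.}
Each configuration is a word of $m$ \emph{tape symbols}. It begins with a marker~$\#$
that the head never visits, and contains one \emph{head symbol}, which carries the state
and has its kind. All other symbols are ordinary. We encode a computation path as
$z_0b_0z_1b_1\cdots$. Here $z_0z_1\cdots$ is the concatenation of its configurations,
cut off after the symbol of kind~$1$. The bit $b_j$ is the number of the chosen
successor if $z_j$ has kind $-$ or~$\times$, and is~$0$ otherwise.

The symbols $z_0,\dots,z_m$ are determined by~$x$. They are the marker, the input with
the (ordinary) initial state, blanks~$\Box$, and the next marker. For $j>m$ we have
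\begin{equation}\label{eq:local}
 z_j=\Phi(z_{j-m-1},b_{j-m-1},\ z_{j-m},b_{j-m},\ z_{j-m+1},b_{j-m+1})
\end{equation}
for a function $\Phi$ that depends only on~$M$.

In case~(c) we also insert an \emph{address} before each $z_j$. It consists of $n$
ordinary symbols from $\{\underline0,\underline1\}$, each followed by the bit~$0$, and
spells $j\bmod2^n$ with the most significant digit first. In both cases, let $\Xi$ be
the set of all symbols, and put $\xi:=|\Xi|$.

\medskip\noindent\emph{The process.}
Besides $\Acc$ and $\Rej$, it has types $z^\kappa$ for $z\in\Xi$ and \emph{writer} types
$W_0^\kappa,W_1^\kappa$, for all flags~$\kappa$. A writer stops or guesses a symbol:
\[
 W_b^\kappa\tr{(\xi-1)/(2\xi-1)}\Acc,\qquad
 W_b^\kappa\tr{1/(2\xi-1)}z^\kappa\,\Acc\quad\text{for each }z\in\Xi.
\]
For ordinary $z$ there is the rule $z^\kappa\tr{1}W_0^\kappa$. For every other~$z$, the
family $(z^\kappa)$ has the gate rules of its kind with arguments $W_0,W_1$. The type
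$z^\kappa$ carries the propositions $z$ and $\ap{sym}$, and $W_b^\kappa$ carries~$b$.
The start type is $X:=W_0^{+\ms n}$. This process does not depend on~$x$.

A path from the root spells a word of symbols and bits; we ignore the bit of the root.
Call the word and the path \emph{legal} if the word is a prefix of the encoding of a
computation path of $M$ on~$x$. Call a tree \emph{correct} if it has no $\Rej$-node and
all its paths from the root are legal.

\begin{lemma}\label{lem:correct}
$\Pr_X[\text{correct}]>\frac12$ if and only if $x\in L$.
\end{lemma}
\begin{proof}
Let $w$ be a legal word. Generate a tree from $z^\kappa$ if $w$ ends in the symbol~$z$,
and from $W_b^\kappa$ if it ends in the bit~$b$ (with $b=0$ if $w$ is empty). Let
$x_\kappa(w)$ be the probability that this tree has no $\Rej$-node and that all its
paths continue $w$ legally. We claim that $(x_\kappa(w))$ represents the value of the
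configuration that contains the first head symbol at or after the last position of~$w$.

Legal words have bounded length, so we can use backward induction. If $w$ ends in an
ordinary symbol, then $x_\kappa(w)=x_\kappa(w0)$. If it ends in another symbol, apply
Lemma~\ref{lem:gate}. Otherwise the root is a writer, and exactly one symbol $z$ makes
$wz$ legal. If $x_\kappa(wz)=\frac12+h_\kappa$, then
\[
 x_\kappa(w)=\frac{\xi-1}{2\xi-1}+\frac{\frac12+h_\kappa}{2\xi-1}
 =\frac12+\frac{h_\kappa}{2\xi-1},
\]
so only the scale changes. This proves the claim. For the empty word and the flag
$+\ms n$, it gives $\Pr_X[\text{correct}]=\frac12+cv$, where $c>0$ and $v$ is the value
of~$C_x$. \qed
\end{proof}

\noindent\emph{The formula.}
Write $z^?$ for $\neg\ap{sym}\vee z$. In case~(b), the symbol $z_j$ sits at depth $2j+1$
and the bit $b_j$ at depth $2j+2$. So by~\eqref{eq:local}, correctness is expressed by
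the conjunction of $\ms{AG}\neg\Rej$, the formulae $(\ms{AX})^{2j+1}z_j^?$ for
$0\le j\le m$, and the formulae
\[
 \ms{AG}\Bigl(a_1\to\ms{AX}\bigl(a_2\to\cdots\ms{AX}\bigl(a_6\to
 (\ms{AX})^{2m-3}\,\Phi(a_1,\dots,a_6)^?\bigr)\cdots\bigr)\Bigr)
\]
for all symbols $a_1,a_3,a_5$ and bits $a_2,a_4,a_6$. This is a CTL formula of
polynomial size. Case~(c) is covered by the next lemma, which completes the proof of
Proposition~\ref{prop:half}.

\begin{lemma}\label{lem:ltl}
In case~(c), one can compute from $x$ in polynomial time an LTL formula $\psi$ such
that a tree generated from~$X$ is correct if and only if all its branches
satisfy~$\psi$.
\end{lemma}

\subsection{The Qualitative Problem}

\begin{lemma}\label{lem:amp}
Let $J$ be a type and $\theta$ a formula. Add fresh types $S,S'$ with the rules
$S\tr{1}S'J$ and $S'\tr{1}SS$. Starting from~$S$, formula~\eqref{eq:amp} holds with
probability~$1$ if $\Pr_J[\theta]>\frac12$, and with probability~$0$ otherwise.
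\end{lemma}
\begin{proof}
The $S$-nodes form a full binary tree. Call an $S$-node \emph{open} if its $J$-child
satisfies~$\theta$. Nodes are open independently, with probability $q:=\Pr_J[\theta]$.
The formula says that an infinite downward path of open nodes starts somewhere. The
nodes reached from an open node along open paths form a Galton--Watson tree with
offspring distribution $\mathrm{Bin}(2,q)$. This tree is infinite with positive
probability if and only if $2q>1$~\cite{Harris}. So for $q\le\frac12$ the formula
defines a countable union of null sets. For $q>\frac12$, take infinitely many disjoint
subtrees rooted at $S$-nodes. They contain such a path independently and with the same
positive probability, so almost surely one of them does. \qed
\end{proof}

Theorem~\ref{thm:upper}, Proposition~\ref{prop:half} and Lemma~\ref{lem:amp} give our
main result.

\begin{theorem}\label{thm:main}
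For branching processes the following hold.
\begin{enumerate}
\item[(a)] For every fixed CTL$^*$ formula, the qualitative and quantitative problems
 are in $\PS$. For some CTL formula both are $\PS$-complete.
\item[(b)] For CTL, both problems are $\ES$-complete.
\item[(c)] For CTL$^*$, both problems are $\EES$-complete.
\item[(d)] For LTL on all branches, the quantitative problem is $\EES$-complete.
\end{enumerate}
Hardness in (a)--(c) holds under the promise that the probability is $0$ or~$1$.
Hardness in (b)--(d) holds for a fixed binary process.
\end{theorem}

\section{Split-Join Systems}\label{sec:sj}

A \emph{probabilistic split-join system}~\cite{KW} has a finite set $R$ of
synchronisation states and a disjoint finite set $\Gamma\supseteq R\times R$ of process
symbols, all labelled with atomic propositions. Each $a\in\Gamma$ has a rational
probability distribution on rules $a\to\sigma$ and $a\to\sigma\parallel\sigma'$, where
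$\sigma,\sigma'\in\Gamma\cup R$.

We interpret formulae on its \emph{execution tree}, in which a node may return a
\emph{result} in~$R$.
\begin{itemize}
\item A node labelled $r\in R$ returns~$r$. To avoid leaves, it has one child
 labelled~$r$.
\item A node that draws $a\to\sigma$ has one child~$\sigma$, and returns what this
 child returns.
\item A node that draws $a\to\sigma\parallel\sigma'$ has two independent children
 $\sigma$ and~$\sigma'$. If they return $r$ and~$r'$, it gets a third child labelled
 $(r,r')$, which runs with fresh randomness. The node returns what the third child
 returns.
\end{itemize}
If finitely many applications of these clauses give a node no result, its result
is~$\bot$. Note that the children of a node are not independent.

\begin{theorem}\label{thm:sj}
Parts (b)--(d) of Theorem~\ref{thm:main} also hold for the execution trees of
probabilistic split-join systems.
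\end{theorem}
\begin{proof}
A binary branching process is a split-join system that never synchronises. This gives
the lower bounds.

For the upper bounds, let $N$ be the size of the system, and let $\pi_\sigma(v)$ be the
probability that $\sigma$ has the result $v\in R\cup\{\bot\}$. The numbers
$\pi_\sigma(r)$ for $r\in R$ form the least nonnegative solution of a system of cubic
equations of size $\poly(N)$, read off the three clauses~\cite{KW}. Moreover,
$\pi_\sigma(\bot)=1-\sum_r\pi_\sigma(r)$.

Annotate each node with its result. Consider a finite annotated prefix that is
consistent with the three clauses. Its probability is the product of its rule
probabilities and of $\pi_\sigma(v)$ over its leaves $(\sigma,v)$. This follows by
induction on the prefix: the first two subtrees are independent, their annotations fix
the existence and the label of the third, and the third uses fresh randomness. As in
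Lemma~\ref{lem:cond}, given the result of the root, the annotated tree is therefore
generated by a branching process with the probabilities~\eqref{eq:cond}. This process
has $\poly(N)$ rules. So Proposition~\ref{prop:extended} applies, if the extended program
may load the constants $\pi_\sigma(v)$.

It remains to allow these constants in Theorem~\ref{thm:simulation}, with $T\ge N$.
Being given by a least solution, they are defined by a universal formula of size
$\poly(N)$. So the proof of Lemma~\ref{lem:bounds} is unchanged. We must also compute
them with error $\eta_0=2^{-2^{\poly(T)}}$. Quantifier elimination (see
Appendix~\ref{app:bounds}) and root isolation give, for each constant~$\pi$ and in time
$2^{\poly(N)}$, a square-free integer polynomial $P$ with an interval isolating its
root~$\pi$. Let $D=2^{\poly(N)}$ bound the degree and bit size of~$P$. Then
$|P'(\pi)|\ge2^{-\poly(D)}$, because the resultant of $P$ and $P'$ is a nonzero integer.
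Also $|P''|\le2^{\poly(D)}$ on $[-1,2]$. Hence, after $\poly(D)$ bisection steps,
Newton's iteration for~$P$ converges quadratically, and $\poly(T)$ further steps reach
error~$\eta_0$. The total time is $2^{\poly(N)}\poly(T)$, which is within the claimed
bounds. \qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Model checking branching processes against CTL and CTL$^*$ has exactly the power of
exponential and doubly exponential time with unit-cost arithmetic. For these logics,
almost-sure satisfaction, approximation and exact comparison are equally hard. The
algorithms rest on repeated conditioning and on a solver whose running time does not
depend on the distance from criticality.

The following questions are not settled here:
\begin{itemize}
\item the exact complexity for the full $\mu$-calculus and for nondeterministic parity
 tree automata, where acceptance is no longer witnessed by single branches;
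\item the complexity for split-join systems and a fixed formula, since
 Theorem~\ref{thm:sj} spends exponential time on the return probabilities;
\item logics whose paths run through a subcomputation and then on past its join, which
 the branches of an execution tree do not do.
\end{itemize}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:box}}

Put $r(v):=v-Av-b$. The algorithm maintains a vector~$v$, and classifies each index as
\emph{waiting}, \emph{basic} or \emph{frozen}. Let $K$ be the set of basic indices. The
invariants are:
\begin{enumerate}
\item[1.] $y\le v\le w$, and $z\le v$ for every admissible~$z$;
\item[2.] $v_h=y_h$ for frozen~$h$, and $r(v)_h=0$ for basic~$h$;
\item[3.] the submatrix $A_{KK}$ has spectral radius below~$1$; equivalently,
 $I-A_{KK}$ has a nonnegative inverse.
\end{enumerate}
Initially $v=w$ and all indices are waiting. If $r(v)_i\le0$ for all waiting~$i$, then
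$v$ is admissible, and by invariant~1 it is the greatest admissible vector.

Otherwise, pick a waiting $i$ with $r(v)_i>0$. Define $d\ge0$ by $d_i=1$,
$d_K=(I-A_{KK})^{-1}A_{Ki}$, and $d_h=0$ elsewhere. Along the ray $v(s):=v-sd$, the basic
components of $r$ stay zero, and
\[
 r(v(s))_i=r(v)_i-s\sigma,\qquad\text{where }\sigma:=1-A_{ii}-A_{iK}d_K.
\]
Let $s^*$ be the least $s\ge0$ at which either $v(s)_h=y_h$ for some
$h\in K\cup\{i\}$, or $r(v(s))_i=0$. It exists because $d_i=1$. Replace $v$ by $v(s^*)$.
In the first case, freeze~$h$. Otherwise, make $i$ basic.

Invariant~2 is preserved by construction. Invariant~3 passes to subsets of~$K$. If $i$
becomes basic, then $\sigma>0$. Since $\sigma$ is the Schur complement of $I-A_{KK}$ in
the enlarged matrix, the block inversion formula shows that the enlarged matrix has a
nonnegative inverse.

For invariant~1, let $z$ be admissible. We first show that for $0\le s\le s^*$,
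\begin{equation}\label{eq:boxclaim}
 z_i\le v(s)_i\quad\text{implies}\quad z\le v(s).
\end{equation}
Indeed, the vector $e:=\max(0,z-v(s))$ then vanishes outside~$K$. If $e_h>0$, then
$z_h>y_h$, so $z_h\le L(z)_h$. As $v(s)_h=L(v(s))_h$, it follows that $e_h\le(Ae)_h$.
Thus $e_K\le A_{KK}e_K$, and invariant~3 gives $e=0$.

Now suppose that $z_i>v(s^*)_i$. Then $z_i=v(s)_i>y_i$ for some $s\in[0,s^*)$, and
$r(v(s))_i>0$. By~\eqref{eq:boxclaim},
\[
 z_i\le L(z)_i\le L(v(s))_i<v(s)_i=z_i,
\]
a contradiction. So $z_i\le v(s^*)_i$, and \eqref{eq:boxclaim} gives $z\le v(s^*)$.

Each round moves one index forward in the order waiting, basic, frozen. So there are at
most $2n$ rounds, each of which solves one linear system. \qed

\subsection{Proof of Lemma~\ref{lem:bounds}}\label{app:bounds}

We use the following case of quantifier elimination over the reals~\cite{BPR}. Take an
$\exists^*\forall^*$ formula of size~$s$ with at most two free variables, whose
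polynomials have integer coefficients and degree at most~$3$. Then an equivalent
quantifier-free formula can be computed in time $2^{\poly(s)}$. The number, degrees and
coefficient bit sizes of its polynomials are at most $2^{\poly(s)}$.

If the defined set has empty interior, then at each of its points one of the nonzero
polynomials vanishes; otherwise all signs would be constant near that point. Taking the
product, the set lies in the zero set of one nonzero integer polynomial of degree and
bit size $2^{\poly(s)}$.

Fix a run, and introduce a variable for each value that it creates. An arithmetic
instruction is described by an equation of degree at most~$2$. The relation $x=\mu f$ is
described by
\[
 x\in[0,1]^n\ \wedge\ x=f(x)\ \wedge\
 \forall y\,\bigl(y\in[0,1]^n\wedge y=f(y)\to x\le y\bigr).
\]
So the tuple of all values is the unique solution of a universal formula of size
$\poly(T)$. Hence $\exists^*\forall^*$ formulae of size $\poly(T)$ define the singleton
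$\{r\}$ for each value~$r$, and the graph of
\[
 e(\delta):=\bigl(\mu f-\mu((1-\delta)f)\bigr)_i,\qquad\delta\in[0,1],
\]
for each PPS $f$ of the run and each~$i$. Each of these sets therefore lies in the zero
set of a nonzero integer polynomial of degree at most~$D$ whose coefficients have
absolute values summing to at most~$C$. Here $D$ and $\log C$ are at most
$2^{\poly(T)}$.

For $r\ne0$, Cauchy's root bound gives $1/(C+1)\le|r|\le C+1$.

Let $P(\delta,e)$ be the polynomial for the graph of~$e$. Divide it by the largest
possible power of~$\delta$. Then $P(0,\cdot)$ is not the zero polynomial, and still
$P(\delta,e(\delta))=0$ for $0<\delta\le1$. For $0\le e\le1/(2C)$ the lowest term of
$P(0,e)$ dominates, so $|P(0,e)|\ge e^D/2$. Also $|P(\delta,e)-P(0,e)|\le C\delta$.
Hence
\begin{equation}\label{eq:hoelder}
 e(\delta)\le1/(2C)\quad\text{implies}\quad e(\delta)^D\le2C\delta.
\end{equation}
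Each component of $\mu((1-\delta)f)$ is a power series in $1-\delta$ with nonnegative
coefficients (a sum over finite derivation trees), and it converges at $\delta=0$. So
$e$ is continuous on $[0,1]$, with $e(0)=0$. If $e(\delta)>1/(2C)$, then
$e(\delta')=1/(2C)$ for some $\delta'<\delta$. In this case \eqref{eq:hoelder} gives
$\delta\ge(2C)^{-D-1}$, and so $4C^2\delta^{1/D}\ge1\ge e(\delta)$.

In both cases $e(\delta)\le4C^2\delta^{1/D}$. It remains to choose $k=\poly(T)$ with
$2^k\ge D$ and $2^{2^k}\ge4C^2$. \qed

\subsection{Proof of Lemma~\ref{lem:circuit}}

Let $L$ be decided by an oracle machine in time $T\ge|x|$. With polynomial overhead, we
may assume that each query is written as a table of bits $\beta^1_i$, $\beta^-_{ijk}$,
$\beta^\times_{ijk}$ (for $j,k<i$), which give the kind and the arguments of gate~$i$.
The size of the table depends only on~$|x|$, and its last gate is the output. A query is
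evaluated by the fixed circuit
\[
 v_i=\beta^1_i+\sum_{j,k<i}\bigl(\beta^-_{ijk}(v_j-v_k)+\beta^\times_{ijk}v_jv_k\bigr).
\]
Take the usual Boolean tableau circuit of the machine, with $1-v$ for negation and
$\times$ for conjunction. At each time step attach a copy of this evaluator, followed by
a \emph{threshold gate} that outputs~$1$ on positive input and~$0$ otherwise. The result
has $s=\poly(T)$ gates, and its output bit says whether $x\in L$. All its values are
integers of absolute value at most $H:=2^{2^s}$.

We remove the threshold gates by a form of the scaled Newton iteration for the sign
function (cf.~\cite[Chapter~5]{Higham}). The function $\rho(y):=2y/(1+y^2)$ is odd. For
$\lambda\ge1$, the map $y\mapsto\rho(\lambda y)$ sends $[\lambda^{-2},1]$ into
$[\lambda^{-1},1]$. Moreover, $0\le1-\rho(y)\le(1-y)^2$. Replace a threshold gate with
input $\tilde v$ by the following computation.
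\begin{enumerate}
\item[1.] Set $y:=(\tilde v-\frac12)/H^2$.
\item[2.] For $i=s+1,\dots,0$, set $y:=\rho(2^{2^i}y)$.
\item[3.] Set $y:=\rho(y)$, and do this $2s+1$ times in all. Output $(1+y)/2$.
\end{enumerate}
Suppose that $\tilde v$ is within $\frac14$ of the correct integer input~$v$. After
step~1 we have $H^{-4}\le|y|\le1$, and $y>0$ if and only if $v>0$. The later steps keep
the sign. After step~2 we have $\frac12\le|y|\le1$. So the output has error at most
$2^{-2^{2s+1}}=H^{-2^{s+1}}$.

A gate $-$ or~$\times$ multiplies errors below~$1$ by at most $3H\le H^2$. By induction,
the errors at all original gates are therefore at most $H^{2s-2^{s+1}}\le\frac14$. So
the output minus~$\frac12$ is positive if and only if $x\in L$. Finally, represent each
value by a numerator and a nonzero denominator, and output the product of the two for
the last value. This circuit is~$C_x$.

The tableau and the evaluators are regular arrays of gates, and can be generated with a
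constant number of counters of $O(\log T)$ bits. The two subsequent transformations
replace gates locally, with constants built by repeated squaring, and need space
logarithmic in the size of the circuit. By composition of space-bounded transducers,
$C_x$ is computable in space $O(\log T)$. \qed

\subsection{Proof of Lemma~\ref{lem:ltl}}

Write $\ms Y$ for $\ms{XX}$, which moves from one symbol to the next. Put $\ell:=n+1$,
the number of symbols in a block consisting of an address and a tape symbol. Let
$\ap{tape}$ be the disjunction of all tape symbols. Define
\begin{align*}
 \ap{carry}&:=\ms X\bigl((\neg\ap{sym}\vee\underline1)\ \ms U\ \ap{tape}\bigr),\\
 \ap{last}&:=\ap{tape}\wedge\ms{XG}\neg\ap{sym},\\
 \ap{end}(z)&:=\ms G(\ap{last}\to z),\\
 e_i&:=\ms F(\underline1\wedge\ms Y^{\ell-i}\ap{last})\qquad(1\le i\le n),\\
 \ap{match}&:=\ap{tape}\wedge\ms Y^\ell\ap{tape}\wedge
   \textstyle\bigwedge_{i=1}^n(\ms Y^i\underline1\leftrightarrow e_i),\\
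 \ap{prev}&:=\ap{match}\wedge
   \ms X\bigl(\neg\ap{match}\ \ms U\ (\ap{match}\wedge\ms{XG}\neg\ap{match})\bigr).
\end{align*}
Let $\psi$ be the conjunction of the following formulae.
\begin{enumerate}
\item[1.] $\ms G\neg\Rej$.
\item[2.] \emph{Addresses.} The formulae $\ms X\ms Y^i\underline0^?$ for $0\le i<n$, the
 formulae $\ms X\ms Y^n\ap{tape}^?$ and $\ms G(\ap{tape}\to\ms Y^\ell\ap{tape}^?)$, and
 for $b\in\{0,1\}$ the formulae
 \[
  \ms G\bigl(\underline b\wedge\ap{carry}\to\ms Y^\ell(\underline{1-b})^?\bigr),\qquad
  \ms G\bigl(\underline b\wedge\neg\ap{carry}\to\ms Y^\ell\underline b^?\bigr).
 \]
\item[3.] \emph{Input.} The formulae $\ms X\ms Y^{j\ell+n}z_j^?$ for $0\le j\le|x|$.
\item[4.] \emph{Blanks and second marker.} With $e:=\bigvee_ie_i$, the formula
 \[
  \bigl(\ms G\neg\ap{prev}\wedge\ms X\ms Y^{(|x|+1)\ell+n}\ap{tape}\bigr)\to
  \bigl((e\to\ap{end}(\Box))\wedge(\neg e\to\ap{end}(\#))\bigr).
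 \]
\item[5.] \emph{Transitions.} For all tape symbols $a_1,a_3,a_5$ and bits
 $a_2,a_4,a_6$, the formula
 \[
  \ms G\Bigl(\bigl(\ap{prev}\wedge\textstyle\bigwedge_{i=0}^2
  \ms Y^{i\ell}(a_{2i+1}\wedge\ms Xa_{2i+2})\bigr)\to
  \ap{end}(\Phi(a_1,\dots,a_6))\Bigr).
 \]
\end{enumerate}
The formula $\psi$ has polynomial size. Item~2 says that the symbols of the branch, as
far as they go, form blocks with the addresses $0,1,2,\dots$ modulo $m=2^n$.

Consider a branch that has finitely many symbols and satisfies item~2. If it has no
symbol, or its last symbol is an address digit, then $\ap{last}$ holds nowhere, and
items 4 and~5 are true. Otherwise its last symbol is the tape symbol with some
index~$j$. At the root and at all earlier tape symbols, $e_i$ holds if and only if the
$i$th digit of the last address is~$\underline1$. So $\ap{match}$ holds exactly at the
tape symbols with index $h<j$ and $h\equiv j-1\pmod m$. The formula $\ap{prev}$ selects
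the last but one of these. It therefore holds exactly at index $j-m-1$ if $j>m$, and
nowhere if $j\le m$. Consequently, item~4 says that the last symbol is the prescribed
one if $|x|<j\le m$, and item~5 says that it obeys~\eqref{eq:local} if $j>m$.

In a correct tree, every branch has finitely many symbols, spells a legal word and
avoids $\Rej$. By the above it satisfies~$\psi$.

Conversely, consider a tree that is not correct. If it has a $\Rej$-node, then some
branch violates item~1. Otherwise take a shortest illegal path. The rules produce only
legal bits, so this path ends in a symbol node. Each child of that node is $\Acc$ or a
writer, and every writer has an $\Acc$-child. So the path extends to a branch with no
further symbol. On this branch exactly the last symbol is wrong. If it is not of the
expected sort, or is a wrong digit, then item~2 fails. If it is a wrong tape symbol,
then one of items 3, 4 and~5 fails. \qed

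\end{document}
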